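\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{section}{part}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Q}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\m}{\mathfrak{m}}

\title{Quasi-syntomic rings need not be ind-syntomic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A filtered colimit of local complete intersections over a field has a cotangent complex of Tor-amplitude $[0,1]$. We prove that the converse fails in every characteristic, and that it cannot be restored by passing to a quasi-syntomic cover. We start with a general criterion, which turns a classical approximation of a certain non-reduced ring into a complete intersection with a prescribed system of parameters.

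We then apply the criterion in two contexts. In characteristic $p$ the counterexample is the perfection of the ring of $2\times 3$ matrices of rank at most one, modulo a system of parameters. In characteristic zero it comes from Serre's non-affine Stein surface. Both rings are filtered colimits of derived complete intersections. In the positive direction, we prove that every perfect $\mathbb{F}_p$-algebra is a filtered colimit of classical complete intersections.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this work is the difference between classical and derived complete intersections. The cotangent complex does not distinguish them, and one may ask whether the derived ones are ever needed in order to approximate an ordinary ring. We show that they are.

\subsection*{Reminders on cotangent complexes and approximation}

In the derived algebraic geometry of To\"en and Vezzosi, a morphism of simplicial commutative rings is finitely presented exactly when it is so on $\pi_0$ and its cotangent complex is perfect \cite[Prop. 2.2.2.4]{hag}. When this complex has Tor-amplitude $[0,1]$, the morphism is called \emph{quasi-smooth}. Locally it is given by a Koszul complex on a sequence which need not be regular.

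Without finiteness, the same condition on the cotangent complex of an ordinary ring leads to the \emph{quasi-syntomic} rings of Bhatt, Morrow and Scholze \cite{bms}. This class contains the perfect rings and their quotients by regular sequences. By a theorem of Avramov \cite{av}, a Noetherian ring satisfies the condition exactly when it is a local complete intersection (\emph{lci} for short).

Popescu's theorem \cite{po1} says that a regular morphism of Noetherian rings is a filtered colimit of smooth ones. Its naive analog in amplitude zero fails for non-Noetherian rings. In amplitude $[0,1]$ there is more room, and the analog is the following question: \emph{is every algebra over a field, whose cotangent complex has Tor-amplitude $[0,1]$, a filtered colimit of lci rings?} A positive answer, even locally for the quasi-syntomic topology, would reduce many statements about quasi-syntomic rings to the Noetherian case.

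\subsection*{The results}

The answer is negative.

\begin{thmA}
Let $k$ be $\mathbb{Q}$ or $\mathbb{F}_p$. There is a non-zero $k$-algebra $B$ with the following properties.
\begin{enumerate}
\item The complex $\LL_{B/k}$ has Tor-amplitude $[0,1]$.
\item The ring $B$ is not a filtered colimit of Noetherian lci rings. Neither is any non-zero $B$-algebra $B'$ such that $\LL_{B'/B}$ has Tor-amplitude $[0,1]$.
\item The ring $B$ is the quotient, by a regular sequence, of a filtered colimit of lci $k$-algebras of finite type.
\end{enumerate}
\end{thmA}

For $k=\mathbb{F}_p$ one can take
$$B=\Big(\mathbb{F}_p[m_{ij}]_{i\leq 2,\,j\leq 3}\big/(2\times 2\text{ minors})\Big)_{\mathrm{perf}}\Big/\big(m_{11},\,m_{12}+m_{21},\,m_{13}+m_{22},\,m_{23}\big).$$
Perfect rings themselves give no counterexample.

\begin{thmB}
Every perfect $\mathbb{F}_p$-algebra is a filtered colimit of lci $\mathbb{F}_p$-algebras of finite type.
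\end{thmB}

We deduce that the quasi-syntomic site of \cite{bms} has objects with no cover by $p$-completed ind-syntomic $\mathbb{Z}_p$-algebras (Cor. \ref{cpadic}). We also deduce a statement of finite type: a morphism from a quasi-smooth derived affine scheme to a classical one need not factor through a classical lci affine scheme, even after truncation (Cor. \ref{cderived}).

The scope of these results is narrower than that of the foundational theory they start from. They settle the question above, but they do not characterize filtered colimits of lci rings, and they say nothing about Noetherian $B$. Two further cases are left open in \S\ref{sfinal}.

\subsection*{From approximation to deformation}

Let $R$ be a filtered colimit of lci rings and $x_1,\dots,x_d$ a regular sequence in $R$. This sequence may be regular at no finite stage. We show that the defect becomes an obstruction in the quotient $B=R/(x_1^N,\dots,x_d^N)$.

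Indeed, the cotangent complex of $B$ forces the $x_i^N$ to be part of a minimal system of equations of any lci ring $Y$ approximating $B$. Forgetting these equations deforms $Y$ to a complete intersection $S$ in which the $x_i$ form a regular sequence. If $C\to R$ is a morphism from an algebra of finite type which is smooth away from $V(x_1,\dots,x_d)$, obstruction theory then extends $C\to Y$ to a morphism $C\to S$. The exponent $N$ needed for this depends only on $C$. It remains to find $C$ for which no such $S$ exists. In characteristic $p$ we use Grothendieck's parafactoriality theorem, and in characteristic zero we use the trace.

\subsection*{Relations with other works}

The closest earlier result is Bhatt's example of a flat morphism which is not a filtered colimit of finitely presented flat morphisms \cite{bh2}; see also \cite{bh1}. It is $\mathbb{F}_p[x_1,\dots,x_n]\to\mathbb{F}_p[x_1,\dots,x_n]^+$ for $n\geq 3$. This morphism is quasi-syntomic, so it answers the relative form of our question over a polynomial ring in characteristic $p$. It does not answer the question over a field, since by Theorem B its target is a filtered colimit of lci rings. The idea of playing a big Cohen--Macaulay algebra against the absence of small ones is Bhatt's. What we add is a way to force flatness on approximations that are only assumed to be lci, and an example in characteristic zero.

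Popescu has proved that many valuation rings are filtered colimits of complete intersections \cite{po2,po3}. Antieau and Datta have proved that perfect valuation rings are ind-smooth \cite{ad}. Filtered colimits of derived algebras with cotangent complex of bounded amplitude are considered by Tang \cite{ta}.

Several ingredients are classical. Lemma \ref{lnewton} is Elkik's lifting lemma \cite{el} for a non-zero-divisor. The stratification in Prop. \ref{pkron} is that of Kronecker and of St\"uckrad--Vogel \cite{sv}. The surface of \S\ref{szero} is Serre's example \cite[Ch. VI, \S 3]{ha}, its equation comes from the standard tight closure example on the Fermat cubic \cite[Ex. 1.2]{sm}, and Lemma \ref{lsuper} is a case of Brenner's results on superheight \cite{br}. Multiplication on an abelian variety was used as a substitute for Frobenius by Roberts, Singh and Srinivas \cite{rss}.

\subsection*{Notations and conventions}

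Throughout, $k$ is a prime field. Rings are commutative, and discrete unless said otherwise. Amplitudes are in homological degrees. We write
$$D_i(B/A,M):=\pi_i(\LL_{B/A}\otimes^{\LL}_B M).$$
The transitivity and base change formulas for $\LL$ \cite[Prop. 1.2.1.6]{hag} are used freely, as are the standard computations of $D_i$ in low degrees \cite{an}.

A regular sequence is required to generate a proper ideal. For a sequence $x=(x_1,\dots,x_d)$ we write $(x^N)$ for the ideal $(x_1^N,\dots,x_d^N)$, and $(x)^h$ for the $h$-th power of the ideal $(x)$.

A Noetherian ring is \emph{lci} if each of its completed local rings is the quotient of a regular local ring by a regular sequence. If $Q$ is any regular local ring and $Q/\mathfrak a$ is lci, every minimal system of generators of $\mathfrak a$ is a regular sequence \cite[\S 21]{ma}. A morphism is \emph{syntomic} if it is flat, finitely presented and has lci fibers.

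\part{General theory}

In this part we set up a context in which classical approximation is impossible. Examples of the context are constructed in Part 2.

\section{The approximation context}

\begin{df}
\begin{enumerate}
\item A morphism $A\to B$ is \emph{quasi-lci} if $D_i(B/A,M)=0$ for all $i\geq2$ and all $B$-modules $M$. It is \emph{quasi-syntomic} if it is also flat.
\item A morphism is \emph{ind-syntomic} if it is a filtered colimit of syntomic morphisms.
\item A $k$-algebra is \emph{ind-lci} if it is a filtered colimit of Noetherian lci $k$-algebras.
\end{enumerate}
\end{df}

Quasi-lci morphisms are stable by composition, and ind-syntomic morphisms are quasi-syntomic. In (3) nothing is gained by allowing Noetherian lci rings that are not $k$-algebras: one can tensor them with $\mathbb{Q}$, or discard those in which $p\neq0$.

Let $C=P/J$, where $P$ is a polynomial $k$-algebra in finitely many variables, and let $\partial:J/J^2\to\Omega^1_{P/k}\otimes_PC$ be the differential. For any $C$-module $M$ we have
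$$\Ext^1_C(\LL_{C/k},M)=\operatorname{coker}\Big(\operatorname{Hom}_C(\Omega^1_{P/k}\otimes_PC,M)\longrightarrow\operatorname{Hom}_C(J/J^2,M)\Big).$$
We denote by $H_C\subset C$ the ideal of elements which annihilate this module for every $M$.

\begin{lem}\label{lH}
\begin{enumerate}
\item If $c\in C$ and $C[c^{-1}]$ is smooth over $k$, then a power of $c$ lies in $H_C$.
\item If $J$ is generated by a regular sequence of length $e$, then the $e\times e$ minors of its Jacobian matrix lie in $H_C$.
\end{enumerate}
\end{lem}

\begin{proof}
An element $c$ lies in $H_C$ as soon as $c\cdot\mathrm{id}_{J/J^2}=r\circ\partial$ for some $C$-linear map $r$. In case (1), $\partial$ has a retraction after inverting $c$. The modules are finitely presented, so we can clear denominators. In case (2), $J/J^2$ is free of rank $e$, and Cramer's rule provides $r$.
\end{proof}

For the rest of Part 1 we fix a $k$-algebra $C$ of finite type, elements $x_1,\dots,x_d\in C$, and an integer $h\geq1$.

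\begin{ass}\label{assC}
\begin{enumerate}
\item We have $(x)^h\subset H_C$.
\item There is no morphism $C\to S$, with $S$ a complete Noetherian local lci ring of dimension $d$, which sends $x_1,\dots,x_d$ to a system of parameters.
\end{enumerate}
\end{ass}

We also fix a $C$-algebra $R$.

\begin{ass}\label{assR}
\begin{enumerate}
\item The morphism $k\to R$ is quasi-lci.
\item The sequence $x_1,\dots,x_d$ is regular in $R$.
\end{enumerate}
\end{ass}

Let $A=k[x_1,\dots,x_d]$ be the polynomial ring, with its obvious morphism to $C$. For $N\geq1$ we put
$$A_N:=A/(x^N),\qquad C_N:=C/(x^N),\qquad R_N:=R/(x^N).$$

\begin{lem}\label{lRN}
Under Assumption \ref{assR} we have $R_N\simeq R\otimes^{\LL}_AA_N$. The morphism $A_N\to R_N$ is faithfully flat and quasi-syntomic, and $k\to R_N$ is quasi-syntomic.
\end{lem}

\begin{proof}
The complex $R\otimes_A^{\LL}k$ is the Koszul complex on $x$, so it is discrete. Every $A_N$-module $M$ has a finite filtration whose graded pieces are $k$-vector spaces. Hence $R\otimes^{\LL}_AM$ is discrete. This gives the formula for $R_N$ and its flatness over $A_N$. The flatness is faithful because $A_N$ is Artinian local and $R_N\neq0$.

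The complex $\LL_{R/A}$ is the cone of a morphism $R^d\to\LL_{R/k}$, so it has Tor-amplitude $[0,1]$. The same then holds for its base change $\LL_{R_N/A_N}$. Finally $k\to A_N$ is syntomic, and we conclude by composition.
\end{proof}

\section{Deforming an lci approximation}

The next proposition is the only place where it matters that the approximating rings are classical complete intersections.

\begin{prop}\label{pdeform}
Let $N\geq2$, and let $A_N\to Y\to B'$ be morphisms of rings. Assume that $Y$ is Noetherian and lci, that $B'\neq0$, and that $A_N\to B'$ is quasi-lci. Then there exist a prime $\mathfrak p$ of $Y$, a complete Noetherian local lci $k$-algebra $S$, a regular sequence $s_1,\dots,s_d$ in $S$, and an isomorphism
$$\widehat{Y}_{\mathfrak p}\simeq S/(s^N)$$
sending $x_i$ to $s_i$.
\end{prop}

\begin{proof}
Choose a prime of $B'$, with residue field $\kappa$. Let $\mathfrak p$ be its inverse image in $Y$, let $K$ be the residue field of $\mathfrak p$, and write $\widehat Y:=\widehat Y_{\mathfrak p}$. The $x_i$ are nilpotent, so they lie in $\mathfrak p$.

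Since $D_2(B'/A_N,\kappa)=0$, the map $D_1(A_N/k,\kappa)\to D_1(B'/k,\kappa)$ is injective. It factors through $D_1(Y/k,\kappa)$. As $K\to\kappa$ is faithfully flat, $D_1(A_N/k,K)\to D_1(Y/k,K)$ is injective. Moreover $Y\to\widehat Y$ is flat and $\widehat Y\otimes_YK=K$, so $D_i(\widehat Y/Y,K)=0$ for all $i$. We obtain an injection
\begin{equation}\label{e1}
D_1(A_N/k,K)\hookrightarrow D_1(\widehat Y/k,K).
\end{equation}

Choose a coefficient field $K\subset\widehat Y$ and a surjection of $A$-algebras
$$Q:=K[[x_1,\dots,x_d,T_1,\dots,T_m]]\longrightarrow\widehat Y,$$
with kernel $\mathfrak a$. In the exact sequence
$$D_2(K/Q,K)\longrightarrow D_1(Q/k,K)\longrightarrow D_1(K/k,K)$$
the left term vanishes because $Q$ is regular, and the right term vanishes because $k$ is perfect. So $D_1(Q/k,K)=0$, and we obtain a second injection
\begin{equation}\label{e2}
D_1(\widehat Y/k,K)\hookrightarrow D_1(\widehat Y/Q,K)=\mathfrak a/\m_Q\mathfrak a.
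\end{equation}

As $N\geq2$, the differentials of the $x_i^N$ vanish in $\Omega^1_{A/k}\otimes_AK$. Hence $D_1(A_N/k,K)$ is identified with $D_1(A_N/A,K)$, which has the classes of the $x_i^N$ as a basis. By naturality, the composition of (\ref{e1}) and (\ref{e2}) sends this basis to the classes of the $x_i^N$ in $\mathfrak a/\m_Q\mathfrak a$. These classes are therefore linearly independent.

Complete them to a minimal system of generators $g_1,\dots,g_r,x_1^N,\dots,x_d^N$ of $\mathfrak a$. Since $\widehat Y$ is lci, this is a regular sequence. Put $S:=Q/(g_1,\dots,g_r)$, and let $s_i$ be the image of $x_i$. The sequence $s_1^N,\dots,s_d^N$ is regular in the Noetherian local ring $S$, and hence so is $s_1,\dots,s_d$.
\end{proof}

\section{Obstruction theory}

Let $\widetilde T\to T$ be a square zero extension of $k$-algebras with kernel $M$. The obstruction to lifting a morphism $C\to T$ to $\widetilde T$ is a class in $\Ext^1_C(\LL_{C/k},M)$, functorial in the extension (\cite[Ch. III]{ill}, \cite[\S 1.4.2]{hag}).

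\begin{lem}\label{lnewton}
Let $S$ be a complete Noetherian local $k$-algebra, $t\in\m_S$ a non-zero-divisor, and $n\geq2h+1$. Let $a:C\to S/(t^n)$ be a morphism such that $t^h$ lies in the ideal generated by $a(H_C)$. Then there is a morphism $C\to S$ congruent to $a$ modulo $t^{n-h}$.
\end{lem}

\begin{proof}
Consider the two square zero extensions
$$S/(t^{2n})\longrightarrow S/(t^n),\qquad S/(t^{2n-2h})\longrightarrow S/(t^{n-h}).$$
Multiplication by $t^n$ and by $t^{n-h}$ identifies their kernels with $M:=S/(t^n)$ and $M':=S/(t^{n-h})$. The first extension maps to the second, and the induced map on kernels is the composition
$$M\xrightarrow{\ t^h\ }M\longrightarrow M'.$$
The $S/(t^n)$-module $\Ext^1_C(\LL_{C/k},M)$ is annihilated by $a(H_C)$, and so by $t^h$. By functoriality, the obstruction to lifting $a$ modulo $t^{n-h}$ along the second extension is zero. We get
$$a_1:C\longrightarrow S/(t^{n_1}),\qquad n_1:=2n-2h>n,$$
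with $a_1\equiv a$ modulo $t^{n-h}$.

Since $n-h\geq h+1$, the ideal generated by $a_1(H_C)$ contains an element of the form $t^h(1-tw)$, and thus contains $t^h$. The argument can therefore be repeated. It gives morphisms $a_j:C\to S/(t^{n_j})$, with $n_j$ strictly increasing and $a_{j+1}\equiv a_j$ modulo $t^{n_j-h}$. As $S$ is $t$-adically complete, they converge to the required morphism.
\end{proof}

The bound in the next statement does not depend on $S$.

\begin{prop}\label{plift}
Assume \ref{assC} (1), and let $N\geq2h+1$. Let $S$ be a complete Noetherian local $k$-algebra with a regular sequence $s_1,\dots,s_d$, and let $a:C\to S/(s^N)$ be a morphism with $a(x_i)=s_i$. Then there is a morphism $C\to S$ such that the images of the $x_i$ generate the ideal $(s_1,\dots,s_d)$.
\end{prop}

\begin{proof}
Put $\mathfrak b:=(s_1,\dots,s_d)$ and $S_j:=S/(s_1^N,\dots,s_j^N)$ for $0\leq j\leq d$. By descending induction on $j$ we construct morphisms $a_j:C\to S_j$ such that
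$$a_j(x_i)\equiv s_i\pmod{\mathfrak b^2S_j}\qquad(1\leq i\leq d).$$
By Nakayama's lemma, these congruences imply that the $a_j(x_i)$ generate $\mathfrak bS_j$.

We start with $a_d=a$. Suppose that $a_j$ is given, with $j\geq1$. As $(x)^h\subset H_C$, the ideal generated by $a_j(H_C)$ contains $\mathfrak b^hS_j$, and in particular $s_j^h$. The element $s_j$ is a non-zero-divisor in $S_{j-1}$, and $S_j=S_{j-1}/(s_j^N)$. Lemma \ref{lnewton} gives $a_{j-1}:C\to S_{j-1}$ congruent to $a_j$ modulo $s_j^{N-h}$. Since $N-h\geq2$, the congruences are preserved. The morphism $a_0$ has the required property.
\end{proof}

\section{The main criterion}

\begin{thm}\label{tmain}
Assume \ref{assC}, and let $N\geq2h+1$. Let $B'$ be a non-zero $C_N$-algebra such that $A_N\to B'$ is quasi-lci. Then $C_N\to B'$ does not factor through any Noetherian lci ring. In particular $B'$ is not ind-lci.
\end{thm}

\begin{proof}
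Suppose that $C_N\to Y\to B'$ is such a factorization. Prop. \ref{pdeform} gives a complete local lci ring $S$, a regular sequence $s$ in $S$, and a morphism
$$C\longrightarrow\widehat Y_{\mathfrak p}\simeq S/(s^N)$$
sending $x_i$ to $s_i$. By Prop. \ref{plift} there is a morphism $C\to S$ with $(x)S=(s)$.

The ring $S$ is Cohen--Macaulay. We can thus extend $s$ to a system of parameters $s_1,\dots,s_d,y_1,\dots,y_e$, which is a regular sequence in any order. Then $S/(y_1,\dots,y_e)$ is a complete local lci ring of dimension $d$ in which the $x_i$ form a system of parameters. This contradicts \ref{assC} (2).

For the last statement, note that $C_N$ is a finitely presented $k$-algebra. A morphism from $C_N$ to a filtered colimit of $k$-algebras therefore factors through one of its terms.
\end{proof}

\begin{cor}\label{cmain}
Assume \ref{assC} and \ref{assR}, let $N\geq2h+1$, and put $B:=R_N$.
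\begin{enumerate}
\item The $k$-algebra $B$ is non-zero and quasi-syntomic.
\item No non-zero quasi-lci $B$-algebra is ind-lci. In particular $B$ is not ind-lci.
\item The morphism $A_N\to B$ is faithfully flat and quasi-syntomic, but $B$ has no $A_N$-algebra morphism to a non-zero ind-syntomic $A_N$-algebra.
\end{enumerate}
\end{cor}

\begin{proof}
Point (1) and the first half of (3) are Lemma \ref{lRN}. A quasi-lci $B$-algebra is quasi-lci over $A_N$ by composition, so (2) follows from Thm. \ref{tmain}. An ind-syntomic $A_N$-algebra is both quasi-lci over $A_N$ and ind-lci, so the second half of (3) follows from Thm. \ref{tmain} as well.
\end{proof}

\begin{rmk}\label{rdone}
\emph{The two assumptions never hold together for $d=1$. Indeed, $x_1$ is then a non-invertible non-zero-divisor in the image of $C$ in $R$. This image is of finite type over $k$, so it maps to a complete discrete valuation ring in which $x_1$ is a parameter. The example of \S\ref{szero} has $d=2$.}
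\end{rmk}

\part{Applications}

We first prove Theorem B. We then verify Assumptions \ref{assC} and \ref{assR} in characteristic $p$ and in characteristic zero, which proves Theorem A. The last section contains the consequences for the quasi-syntomic site and for derived affine schemes.

\section{Perfect rings}

The following construction works in any characteristic. It says that every affine scheme of finite type is, up to nilpotents, a retract of a complete intersection.

\begin{prop}\label{pkron}
Let $P=k[z_1,\dots,z_n]$, and let $J\subset P$ be a non-zero proper ideal. There exist finitely many variables $t$ and elements $F_1,\dots,F_{n+1}\in P[t]$ such that $Y:=P[t]/(F_1,\dots,F_{n+1})$ has the following properties.
\begin{enumerate}
\item Setting $t=0$ defines a morphism $Y\to P/J$.
\item The ideal $JY$ is nilpotent.
\item The ring $Y$ is lci.
\end{enumerate}
\end{prop}

\begin{proof}
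Put $X:=V(J)$ and $Z_0:=\Spec P$. For $1\leq j\leq n+1$ we construct $g_j\in J$ and a closed subset $Z_j\subset Z_{j-1}$, none of whose irreducible components is contained in $X$.

Given $Z_{j-1}$, prime avoidance provides $g_j\in J$ which vanishes identically on no component of $Z_{j-1}$. Let $Z_j$ be the union of those components of $Z_{j-1}\cap V(g_j)$ which are not contained in $X$. Then
$$Z_{j-1}\cap V(g_j)\subset Z_j\cup X.$$
Every point of $Z_j$ has height at least $j$, and every point of $Z_j\cap X$ has height at least $j+1$. In particular $Z_{n+1}$ is empty.

Let $(f_{j\ell})_\ell$ be a finite system of generators of the ideal of $Z_{j-1}$. Take one variable $t_{j\ell}$ for each of them, and put
$$F_j:=g_j+\sum_\ell f_{j\ell}\,t_{j\ell}.$$
Property (1) is clear.

Let $\mathfrak q$ be a prime of $P[t]$ containing all the $F_j$, and let $z$ be its image in $\Spec P$. Let $m\leq n$ be the largest index such that $z\in Z_m$. We look at the $F_j$ on the fiber over $z$.

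For $j\leq m+1$ all the $f_{j\ell}$ vanish at $z$, so $F_j$ is the constant $g_j(z)$. Thus $g_{m+1}(z)=0$, and $z\in Z_{m+1}\cup X$. By maximality of $m$ we get $z\in X$. As this holds for every $\mathfrak q$, property (2) follows.

For $m+2\leq j\leq n+1$, the restriction of $F_j$ is a non-constant affine function of the variables $t_{j\ell}$, and different $j$ involve different variables. These $n-m$ functions cut out an affine subspace of codimension $n-m$ in the fiber. Since $z\in Z_m\cap X$, we obtain
$$\operatorname{ht}\mathfrak q\geq\operatorname{ht}z+(n-m)\geq(m+1)+(n-m)=n+1.$$
The $F_j$ therefore form a regular sequence in the regular local ring $P[t]_{\mathfrak q}$, which proves (3).
\end{proof}

\begin{thm}\label{tperf}
Every perfect $\mathbb{F}_p$-algebra $R$ is ind-syntomic over $\mathbb{F}_p$.
\end{thm}

\begin{proof}
By \cite[Tag 07C3]{st}, it is enough to factor every morphism $f:P/J\to R$, with $P=\mathbb{F}_p[z_1,\dots,z_n]$, through an lci algebra of finite type. We may assume that $J$ is non-zero and proper. Let $Y$ be as in Prop. \ref{pkron}, and choose $q=p^e$ with $J^qY=0$.

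For $g\in P$ we have $g(z_1^q,\dots,z_n^q)=g^q$. Hence $z_i\mapsto z_i^q$ defines a morphism $P/J\to Y$. Its composition with $Y\to P/J$ is the $e$-th power of Frobenius. Thus $f$ is the composition
$$P/J\longrightarrow Y\longrightarrow P/J\xrightarrow{\ f\ }R\xrightarrow{\ \mathrm{Fr}^{-e}\ }R.\qedhere$$
\end{proof}

\section{Characteristic $p$: matrices of rank one}\label{sp}

In this section $k=\mathbb{F}_p$. Let $(m_{ij})$ be the generic $2\times3$ matrix, and let $C$ be the quotient of $k[m_{ij}]$ by its $2\times2$ minors. This is the cone over the Segre embedding of $\mathbb{P}^1\times\mathbb{P}^2$. It is a graded Cohen--Macaulay ring of dimension $4$, smooth away from the vertex. We put $d=4$ and
$$x_1:=m_{11},\qquad x_2:=m_{12}+m_{21},\qquad x_3:=m_{13}+m_{22},\qquad x_4:=m_{23}.$$
A matrix of rank at most one over a field has the form $(u_iv_j)$. The values of the $x_i$ on it are the coefficients of the product $(u_1+u_2T)(v_1+v_2T+v_3T^2)$. Hence $V(x)$ is the vertex, and $x$ is a homogeneous system of parameters.

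We use the following theorem of Grothendieck \cite[Exp. XI, Thm. 3.13]{sga2}: \emph{the punctured spectrum of a Noetherian local lci ring of dimension at least $4$ has trivial Picard group.}

\begin{lem}\label{lpic}
Assumption \ref{assC} holds for some $h$.
\end{lem}

\begin{proof}
Each $C[x_i^{-1}]$ is smooth, so (1) follows from Lemma \ref{lH}.

Suppose that $C\to S$ is a morphism as in (2), and let $U$ be the punctured spectrum of $S$. The ideals $(x)$ and $(m_{ij})$ of $C$ have the same radical. So the $m_{ij}$ lie in $\m_S$ and have no common zero on $U$. The matrix $(m_{ij})$ thus has rank exactly one on $U$. It factors as a surjection $\mathcal O_U^3\to\mathcal M$ onto a line bundle, followed by a locally split injection $\mathcal M\to\mathcal O_U^2$.

By Grothendieck's theorem $\mathcal M$ is trivial. Since $S$ has depth $4$, we have $\Gamma(U,\mathcal O_U)=S$. Hence $m_{ij}=u_iv_j$ with $u_i,v_j\in S$, and neither $(u_1,u_2)$ nor $(v_1,v_2,v_3)$ has a zero on $U$. As $\dim S=4$, Krull's height theorem shows that both are the unit ideal. Some $m_{ij}$ is then a unit, which is a contradiction.
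\end{proof}

Let $R:=C_{\mathrm{perf}}$ be the colimit of $C\to C\to\cdots$ along Frobenius.

\begin{lem}\label{lRp}
The $k$-algebra $R$ is ind-syntomic and satisfies Assumption \ref{assR}.
\end{lem}

\begin{proof}
The first statement is Thm. \ref{tperf}, and it implies \ref{assR} (1). In the $e$-th term of the colimit, $x$ becomes $x_1^{p^e},\dots,x_4^{p^e}$. This is a homogeneous system of parameters of the Cohen--Macaulay ring $C$, and hence a regular sequence. Filtered colimits are exact, and the vertex gives a morphism $R\to k$ which kills $x$. So $x$ is regular in $R$.
\end{proof}

\begin{thm}\label{tp}
The ring $B:=C_{\mathrm{perf}}/(x_1,x_2,x_3,x_4)$ has the properties listed in Theorem A for $k=\mathbb{F}_p$.
\end{thm}

\begin{proof}
Choose $N=p^e\geq2h+1$. The $e$-th power of Frobenius is an automorphism of $R$, and it induces an isomorphism $B\simeq R_N$. Now apply Cor. \ref{cmain} and Lemmas \ref{lpic} and \ref{lRp}.
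\end{proof}

\section{Characteristic zero: Serre's surface}\label{szero}

In this section $k=\mathbb{Q}$ and $d=2$, and we write $x,y$ for $x_1,x_2$. Put
$$\Gamma:=k[x,y,z]/(x^3+y^3+z^3),\qquad C:=\Gamma[u,v]/(z^2-xu-yv),$$
with all five variables in degree $1$. The ring $\Gamma$ is a normal domain, free over $k[x,y]$ with basis $1,z,z^2$. The ring $C$ is a complete intersection.

\begin{lem}\label{lsuper}
Assumption \ref{assC} holds with $h=3$.
\end{lem}

\begin{proof}
The Jacobian matrix of the two equations of $C$ is
$$\begin{pmatrix}3x^2&3y^2&3z^2&0&0\\-u&-v&2z&-x&-y\end{pmatrix}.$$
Up to units, its $2\times2$ minors include $x^3,x^2y,xy^2,y^3$. So (1) follows from Lemma \ref{lH}.

Suppose that $C\to S$ is a morphism as in (2). Dividing by a minimal prime, we obtain a complete local domain $S'$ of dimension $2$ in which $x,y$ is a system of parameters. Let $K$ be a coefficient field of $S'$, and put $\widehat\Gamma_K:=K[[x,y,z]]/(x^3+y^3+z^3)$. This is a normal domain of dimension $2$. The morphism $\widehat\Gamma_K\to S'$ is finite, and it is injective for reasons of dimension.

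The trace, divided by the degree, is a $\widehat\Gamma_K$-linear retraction $S'\to\widehat\Gamma_K$. Applying it to the relation $z^2=xu+yv$ gives $z^2\in(x,y)\widehat\Gamma_K$. This is impossible, since $\widehat\Gamma_K/(x,y)=K[z]/(z^3)$.
\end{proof}

We will obtain $R$ by iterating an endomorphism of $C$, which plays the role of Frobenius. It is easier to define it first on a larger ring.

Let $E:=\operatorname{Proj}\Gamma$ and $\mathcal L:=\mathcal O_E(1)$. We take the flex $o=(1:-1:0)$ as the origin of the elliptic curve $E$. Then $\mathcal L\simeq\mathcal O_E(3o)$ is symmetric, and so $[2]^*\mathcal L\simeq\mathcal L^4$ \cite{mu}. We fix such an isomorphism.

The curve $E$ is covered by the affine open subsets $E_x$ and $E_y$ where $x$ and $y$ do not vanish. Using the basis $1,z,z^2$, one sees that the \v Cech cocycle
$$\eta:=z^2/(xy)$$
is a basis of $H^1(E,\mathcal O_E)$. Let $\pi:W\to E$ be the $\mathbb{G}_a$-torsor obtained by gluing $E_x\times\Spec k[\lambda]$ and $E_y\times\Spec k[\mu]$ along $\lambda=\mu+\eta$. We put
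$$T:=\bigoplus_{n\in\mathbb{Z}}H^0(W,\pi^*\mathcal L^n)=\Gamma[x^{-1}][\lambda]\cap\Gamma[y^{-1}][\mu].$$
The intersection is taken in the domain $\Gamma[(xy)^{-1}][\lambda]$, where $\lambda$ and $\mu$ have degree $0$.

The \emph{order} of an element of $T$ is its degree as a polynomial in $\lambda$, that is, its degree along the fibers of $\pi$. Its leading coefficient is the same for $\lambda$ and for $\mu$. It therefore lies in $\Gamma[x^{-1}]\cap\Gamma[y^{-1}]=\Gamma$.

\begin{lem}\label{lT}
\begin{enumerate}
\item We have $T_n=0$ for $n<0$, and $T_0=k$.
\item The formulas $v\mapsto x\lambda$ and $u\mapsto-y\mu$ define an injective morphism of graded $\Gamma$-algebras $C\to T$.
\item An element of $T_n$ of order at most $j$ lies in $C$ whenever $n\geq j+2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The leading coefficient of a non-zero element of $T_n$ is a non-zero element of $\Gamma_n$, so $n\geq0$. Let $c\lambda^j+c'\lambda^{j-1}+\cdots$ be an element of $T_0$ of order $j\geq1$. Then $c\in k^*$ and $c'\in\mathcal O(E_x)$. The coefficient of $\mu^{j-1}$ is $c'+jc\eta$, and it lies in $\mathcal O(E_y)$. So $jc\eta$ is a coboundary, which is impossible in characteristic zero.

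(2) We have $x\lambda=x\mu+z^2/y$ and $-y\mu=-y\lambda+z^2/x$, so both elements lie in $T_1$. The relation holds because $-xy\mu+xy\lambda=z^2$. After inverting $x$, the morphism becomes the isomorphism $\Gamma[x^{-1}][v]\simeq\Gamma[x^{-1}][\lambda]$. It remains to see that $x$ is a non-zero-divisor in $C$.

The element $y$ is a non-zero-divisor in $\Gamma/(x)$, so $z^2-yv$ is a non-zero-divisor in $(\Gamma/(x))[u,v]$. Thus $x,\ z^2-xu-yv$ is a regular sequence of homogeneous elements of $\Gamma[u,v]$. It stays regular in the reverse order.

(3) We use induction on $j$, the case $j=0$ being clear. Let $\tau\in T_n$ have order at most $j$, and let $c\in\Gamma_n$ be its coefficient of $\lambda^j$. Since $n-2\geq j$ and $1,z,z^2$ is a basis, we can write
$$c=\sum_{i=0}^jc_i\,x^iy^{j-i},\qquad c_i\in\Gamma_{n-j}.$$
The elements $v$ and $-u$ have order $1$, with leading coefficients $x$ and $y$. Hence $\tau-\sum_ic_i\,v^i(-u)^{j-i}$ has order at most $j-1$.
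\end{proof}

The endomorphism $[2]$ of $E$ acts on $H^1(E,\mathcal O_E)$ as multiplication by $2$. So the torsor $[2]^*W$ is isomorphic to the push-out $2_*W$ of $W$ along $2:\mathbb{G}_a\to\mathbb{G}_a$. The composition
$$W\longrightarrow2_*W\simeq[2]^*W\longrightarrow W$$
lies over $[2]$ and is affine linear on the fibers. Together with the isomorphism $[2]^*\mathcal L\simeq\mathcal L^4$, it defines an endomorphism $\phi$ of the $k$-algebra $T$. This endomorphism sends $T_n$ to $T_{4n}$ and does not increase the order. We put
$$R:=\colim\big(T\xrightarrow{\ \phi\ }T\xrightarrow{\ \phi\ }\cdots\big),$$
and we view $R$ as a $C$-algebra through the first term.

\begin{prop}\label{pRzero}
The $k$-algebra $R$ is ind-syntomic and satisfies Assumption \ref{assR}.
\end{prop}

\begin{proof}
The images under $\phi$ of $x,y,z,u,v$ have degree $4$ and order at most $1$. By Lemma \ref{lT} (3) they lie in $C$, so $\phi(C)\subset C$. More generally, let $\tau\in T_n$ have order $j$, with $n>0$. Then $\phi^m(\tau)\in C$ as soon as $4^mn\geq j+2$. Since $T_0=k$ and there are no negative degrees, we conclude that
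$$R=\colim\big(C\xrightarrow{\ \phi\ }C\xrightarrow{\ \phi\ }\cdots\big).$$
Thus $R$ is ind-syntomic, and \ref{assR} (1) holds.

For \ref{assR} (2) we use the description of $R$ by $T$. Fix $m$, and put $x':=\phi^m(x)$, $y':=\phi^m(y)$ and $e:=4^m$. The elements $x',y'$ are sections of $\mathcal L^e$ with no common zero on $E$. For each $n$, their Koszul complex
$$0\longrightarrow\pi^*\mathcal L^{n-2e}\longrightarrow(\pi^*\mathcal L^{n-e})^{\oplus2}\longrightarrow\pi^*\mathcal L^n\longrightarrow0$$
is exact on $W$. Taking global sections is left exact. It follows that any relation $y'b=x'a$ in $T$ forces $b\in x'T$. Also $x'$ is a non-zero element of the domain $T$.

Passing to the colimit, $x$ is a non-zero-divisor in $R$ and $y$ is a non-zero-divisor in $R/(x)$. Finally, the projection $T\to T_0=k$ is compatible with $\phi$. It gives a morphism $R\to k$ which kills $x$ and $y$, so the ideal $(x,y)R$ is proper.
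\end{proof}

\begin{thm}\label{tzero}
The ring $B:=R/(x^7,y^7)$ has the properties listed in Theorem A for $k=\mathbb{Q}$.
\end{thm}

\begin{proof}
Apply Cor. \ref{cmain} with $h=3$ and $N=7$, using Lemma \ref{lsuper} and Prop. \ref{pRzero}. The sequence $x^7,y^7$ is regular in $R$, because powers of the terms of a regular sequence form a regular sequence.
\end{proof}

This completes the proof of Theorem A.

\section{The quasi-syntomic site and derived complete intersections}\label{sfinal}

\begin{cor}\label{cfield}
Over every field $K$ there is a quasi-syntomic algebra which is not a filtered colimit of Noetherian lci rings.
\end{cor}

\begin{proof}
Let $k$ be the prime field of $K$, and let $B$ be as in Theorem A. The $K$-algebra $B\otimes_kK$ is quasi-syntomic by base change. It is also quasi-lci over $B$, because $\LL_{K/k}$ is a vector space in degree $0$. So Theorem A (2) applies to it.
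\end{proof}

In \cite[Def. 1.7]{bms}, a $p$-complete ring $\Lambda$ with bounded $p$-power torsion is called quasi-syntomic if $\LL_{\Lambda/\mathbb{Z}_p}\otimes^{\LL}_\Lambda\Lambda/p$ has Tor-amplitude $[0,1]$. A morphism of such rings is a quasi-syntomic cover if it is faithfully flat modulo every power of $p$, and quasi-lci modulo $p$.

\begin{cor}\label{cpadic}
For every prime $p$ there is a $p$-torsion free quasi-syntomic ring $\Lambda$, in the sense of \cite{bms}, such that $\Lambda'/p$ is not ind-lci for any quasi-syntomic cover $\Lambda\to\Lambda'$. In particular, no such $\Lambda'$ is the $p$-completion of an ind-syntomic $\mathbb{Z}_p$-algebra.
\end{cor}

\begin{proof}
Let $R$, $x$ and $B$ be as in \S\ref{sp}. Let $\mathcal K$ be the Koszul complex of the Teichm\"uller lifts $[x_1],\dots,[x_4]$ over the ring of Witt vectors of $R$. It is derived $p$-complete, and its derived reduction modulo $p$ is $B$, which is discrete.

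By the derived Nakayama lemma, the higher homology of $\mathcal K$ vanishes. The ring $\Lambda:=H_0(\mathcal K)$ is then $p$-torsion free and $p$-complete, with $\Lambda/p=B$. By base change $\LL_{\Lambda/\mathbb{Z}_p}\otimes^{\LL}_\Lambda B\simeq\LL_{B/\mathbb{F}_p}$, so $\Lambda$ is quasi-syntomic.

For a cover $\Lambda\to\Lambda'$, the ring $\Lambda'/p$ is a non-zero quasi-lci $B$-algebra. It is not ind-lci by Thm. \ref{tp}. On the other hand, the reduction modulo $p$ of an ind-syntomic $\mathbb{Z}_p$-algebra is ind-lci.
\end{proof}

We return finally to derived algebraic geometry. We call a simplicial commutative $k$-algebra \emph{quasi-smooth} if it is finitely presented in the sense of \cite{hag} and its cotangent complex has Tor-amplitude $[0,1]$.

\begin{cor}\label{cderived}
Let $B=R_N$ and $C_N$ be as in \S\ref{sp} or \S\ref{szero}.
\begin{enumerate}
\item The ring $B$ is a filtered homotopy colimit of quasi-smooth simplicial $k$-algebras $D_\alpha$.
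\item For some $\alpha$ there is a morphism $C_N\to D_\alpha$, in the homotopy category of simplicial $k$-algebras, such that $C_N\to\pi_0(D_\alpha)$ does not factor through any Noetherian lci ring.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Write $R=\colim Y_\alpha$, with $Y_\alpha$ syntomic over $k$. Since $A$ is finitely presented, we may assume that this is a system of $A$-algebras. Put $D_\alpha:=Y_\alpha\otimes^{\LL}_AA_N$.

The complex $\LL_{D_\alpha/k}$ is an extension of $D_\alpha^d[1]$ by $\LL_{Y_\alpha/k}\otimes^{\LL}_{Y_\alpha}D_\alpha$. It is therefore perfect of amplitude $[0,1]$, and $D_\alpha$ is quasi-smooth by \cite[Prop. 2.2.2.4]{hag}. By Lemma \ref{lRN}, the homotopy colimit of the $D_\alpha$ is $B$.

(2) Each $D_\alpha$ is a Koszul complex on $d$ elements, so $\pi_i(D_\alpha)=0$ for $i>d$. The algebra $C_N$ is of finite type over a field, so it has a cellular model with finitely many cells in each dimension. Cells of dimension greater than $d+1$ do not affect mapping spaces into $d$-truncated algebras. Moreover, finite cell algebras are finitely presented \cite[Prop. 1.2.3.5]{hag}. Hence $C_N\to B$ factors through some $D_\alpha$.

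If $C_N\to\pi_0(D_\alpha)$ factored through a Noetherian lci ring, then so would $C_N\to B$. This is excluded by Thm. \ref{tmain}.
\end{proof}

Our method needs at least two independent classes in $D_1(B/k,\kappa)$ at some residue field $\kappa$ (Remark \ref{rdone}). It therefore does not reach the following two cases.

\begin{Q}
\begin{enumerate}
\item Is every $k$-algebra $B$ with $\LL_{B/k}\simeq0$ ind-lci?
\item Is the quotient of a perfect ring by a single non-zero-divisor ind-lci? This includes the reduction modulo $p$ of any $p$-torsion free perfectoid ring.
\end{enumerate}
\end{Q}

\begin{thebibliography}{HAGII}

\bibitem[An]{an} M. Andr\'e, \textit{Homologie des alg\`ebres commutatives}, Grundlehren Math. Wiss. \textbf{206}, Springer, 1974.

\bibitem[An-Da]{ad} B. Antieau, R. Datta, \textit{Valuation rings are derived splinters}, Math. Z. \textbf{299} (2021).

\bibitem[Av]{av} L. Avramov, \textit{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. \textbf{150} (1999), 455--487.

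\bibitem[Bh1]{bh1} B. Bhatt, \textit{A note on the non-existence of small Cohen--Macaulay algebras}, arXiv:1207.5413.

\bibitem[Bh2]{bh2} B. Bhatt, \textit{A flat map that is not a directed limit of finitely presented flat maps}, note available on the author's web page.

\bibitem[BMS]{bms} B. Bhatt, M. Morrow, P. Scholze, \textit{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019), 199--310.

\bibitem[Br]{br} H. Brenner, \textit{Tight closure and projective bundles}, J. Algebra \textbf{265} (2003), 45--78.

\bibitem[El]{el} R. Elkik, \textit{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 553--603.

\bibitem[SGA2]{sga2} A. Grothendieck, \textit{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Ha]{ha} R. Hartshorne, \textit{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. \textbf{156}, Springer, 1970.

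\bibitem[Ill]{ill} L. Illusie, \textit{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. \textbf{239}, Springer, 1971.

\bibitem[Ma]{ma} H. Matsumura, \textit{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem[Mu]{mu} D. Mumford, \textit{Abelian varieties}, Oxford Univ. Press, 1970.

\bibitem[Po1]{po1} D. Popescu, \textit{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem[Po2]{po2} D. Popescu, \textit{Valuation rings as limits of complete intersection rings}, arXiv:2004.11004.

\bibitem[Po3]{po3} D. Popescu, \textit{Extension of valuation rings as limits of complete intersection algebras}, arXiv:2609.00767.

\bibitem[RSS]{rss} P. Roberts, A. Singh, V. Srinivas, \textit{Annihilators of local cohomology in characteristic zero}, Illinois J. Math. \textbf{51} (2007), 237--254.

\bibitem[Sm]{sm} K. E. Smith, \textit{An introduction to tight closure}, arXiv:math/0209378.

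\bibitem[St]{st} The Stacks project authors, \textit{The Stacks project}.

\bibitem[St-Vo]{sv} J. St\"uckrad, W. Vogel, \textit{An algebraic approach to the intersection theory}, Queen's Papers in Pure and Appl. Math. \textbf{61} (1982).

\bibitem[Ta]{ta} L. Tang, \textit{Slicing criterion for ind-smooth ring maps}, arXiv:2404.17988.

\bibitem[HAGII]{hag} B. To\"en, G. Vezzosi, \textit{Homotopical algebraic geometry II: geometric stacks and applications}, Mem. Amer. Math. Soc. \textbf{193} (2008), no. 902.

\end{thebibliography}

\end{document}
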